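\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\dd{\,\mathrm d}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{thm}{section}

\begin{document}

\title{\bf On the local statistics of explicit subsequences of $\{n\alpha\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse subsequences $\{a_n\alpha\}$ of $\{n\alpha\}$ are expected to resemble independent random points at the scale of the mean spacing, but this is rarely known for a given irrational $\alpha$. For any $c>0$ and $d>1$ we construct an explicit integer sequence $a_n\sim cn^d$ such that $\{a_n\alpha\}$ has Poissonian pair correlations, has exponentially distributed gaps and converges locally to the Poisson process if and only if $q^d\|q\alpha\|\to\infty$. No sequence of this growth works for any further $\alpha$. The result covers every algebraic irrational, and thus solves a problem of Borda. We also give one explicit sequence which works for all irrationals other than Liouville numbers, and a random variant with Poissonian correlations of all orders, simultaneously for all $\alpha$ in the same optimal class.
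\end{abstract}

\section{Introduction}\label{intro}

Let $\langle y\rangle$ denote the representative of $y$ mod 1 in $[-1/2,1/2)$, and let $\|y\|=|\langle y\rangle|$. A real sequence $(y_n)$ is said to have \textit{Poissonian pair correlations} if for every $s>0$,
\[ R(s,N):=\frac1N\,\#\left\{1\le m\ne n\le N : \|y_m-y_n\|\le \frac sN\right\}\to 2s\qquad (N\to\infty). \]
It has \textit{Poissonian correlations of order} $m\ge2$ if
\begin{equation}\label{corr}
\frac1N\sum_{\substack{n_1,\dots,n_m\le N\\ \text{distinct}}} f\big(N\langle y_{n_2}-y_{n_1}\rangle,\dots,N\langle y_{n_m}-y_{n_1}\rangle\big)\to\int_{\R^{m-1}}f
\end{equation}
for every continuous $f$ of compact support; for $m=2$ the two definitions agree. The points $y_1,\dots,y_N$ cut the circle $\R/\mathbb Z$ into arcs of lengths $g_1,\dots,g_N$, and we speak of \textit{exponential gaps} if $\#\{i: Ng_i>s\}/N\to e^{-s}$ for every $s>0$. Finally, for a bounded interval $I$ let
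\[ \cN_I(t)=\#\{n\le N : N\langle y_n-t\rangle\in I\}, \]
where $t$ is uniformly distributed in $[0,1]$. We call $(y_n)$ \textit{locally Poissonian} if for any disjoint bounded intervals $I_1,\dots,I_\nu$ the variables $\cN_{I_1},\dots,\cN_{I_\nu}$ converge jointly in distribution to independent Poisson variables with means $|I_1|,\dots,|I_\nu|$. Independent uniform random points have all these properties with probability 1. We refer to Marklof \cite{MA} for background.

The sequence $\{n\alpha\}$ has none of them, but its sparse subsequences $\{a_n\alpha\}$ are expected to be Poissonian unless $\alpha$ is too close to rationals. Recall that the \textit{type} of an irrational $\alpha$ is the infimum of those $\gamma$ for which $\|q\alpha\|\gg q^{-\gamma}$. Almost every number has type 1, and by Roth's theorem \cite{RO} so does every algebraic irrational. The numbers of infinite type are the Liouville numbers. Rudnick, Sarnak and Zaharescu \cite{RSZ} conjectured that $\{n^2\alpha\}$ has Poissonian correlations of all orders if $\alpha$ has type 1 and the denominators of its convergents are almost square-free. A Diophantine condition is unavoidable, as the following observation shows. For pair correlations it is due to Rudnick and Sarnak \cite[Remark 1.2]{RS}, see also \cite[Lemma 8]{BO}.

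\begin{prop}\label{obstruction}
Let $a_n\ll n^d$, $d>1$, be a strictly increasing sequence of positive integers, and let $\alpha$ be irrational. If $\{a_n\alpha\}$ has Poissonian pair correlations or exponential gaps, then
\begin{equation}\label{dcond}
\lim_{q\to\infty}q^d\|q\alpha\|=\infty .
\end{equation}
\end{prop}

Most results in the positive direction are metric. Poissonian pair correlations hold for almost all $\alpha$ if $a_n=n^d$ with an integer $d\ge2$ \cite{RS,HB}, and more generally if $(a_n)$ has small additive energy \cite{ALL,BW}. The gap distribution is harder, since no finite number of correlations determines it. Rudnick and Zaharescu \cite{RZ} showed that it is exponential for almost all $\alpha$ if $(a_n)$ is lacunary. For $a_n=n^d$, Lutsko, Rome and Technau \cite{LRT} proved bounds, again for almost all $\alpha$, which approach the exponential law as $d\to\infty$.

For individual $\alpha$, Hauke \cite{HA} used rough numbers to construct sequences $a_n=o(n\log n)$ for which $\{a_n\alpha\}$ has Poissonian correlations of all orders whenever $\alpha$ is badly approximable. This includes the quadratic irrationals, but no algebraic number of higher degree is known to be badly approximable. Recently Borda \cite{BO} treated two random models of a sequence growing like $n^d$. He showed that for a fixed $\alpha$, with probability 1 the pair correlations are Poissonian if the type of $\alpha$ is less than $d$, and are not if it exceeds $d$. The critical type was left undecided. As the algebraic numbers are countable, he obtained the existence of a sequence $a_n\sim cn^d$ with Poissonian pair correlations for all algebraic irrational $\alpha$, and he stated the explicit construction of such a polynomially increasing sequence as an open problem.

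In this paper we solve this problem for every growth rate, and we also determine the gap distribution and the local limit. The following special case illustrates our results.

\begin{prop}\label{algebraic}
For any $c>0$ and $d>1$, the explicit construction of Subsection \ref{construction} gives a strictly increasing sequence of positive integers $a_n\sim cn^d$ with the following property. For every algebraic irrational $\alpha$, and also for almost every $\alpha$, the sequence $\{a_n\alpha\}$ is locally Poissonian, and has exponential gaps and Poissonian pair correlations.
\end{prop}

We know of no earlier explicit integer sequence with exponential gaps for all algebraic irrational $\alpha$. The pair correlation of quadratic sequences is the subject of the very recent preprint \cite{QU}, which we have not been able to consult. A pair correlation theorem for $\{n^2\alpha\}$ with $\alpha$ of type 1 would give another answer to Borda's question when $d=2$, but it would not determine the gap distribution.

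\section{Results}\label{results}

\subsection{Sequences of polynomial growth}

For our sequences the necessary condition in Proposition \ref{obstruction} is also sufficient.

\begin{prop}\label{polynomial}
Let $c>0$ and $d>1$.
\begin{enumerate}
\item[(i)] There is an explicit strictly increasing sequence of positive integers $a_n\sim cn^d$ such that for every irrational $\alpha$ satisfying \eqref{dcond}, the sequence $\{a_n\alpha\}$ is locally Poissonian, and has exponential gaps and Poissonian pair correlations.
\item[(ii)] There exists a strictly increasing sequence of positive integers $a_n\sim cn^d$ such that for every irrational $\alpha$ satisfying \eqref{dcond}, the sequence $\{a_n\alpha\}$ has in addition Poissonian correlations of all orders.
\end{enumerate}
\end{prop}

Thus one sequence works for every $\alpha$ for which any sequence of the same growth can work, and the numbers of critical type $d$ are classified as well. By the Jarn\'ik--Besicovitch theorem the exceptional set of $\alpha$ has Hausdorff dimension $2/(d+1)$. Proposition \ref{algebraic} follows from (i), since numbers of type 1 satisfy \eqref{dcond}.

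The sequence in (ii) is obtained by a random choice. For the explicit sequence in (i) we do not prove \eqref{corr} for $m\ge3$; what is missing is the boundedness of the higher moments of $\cN_I$.

\subsection{Numbers of finite type}

If we allow slightly faster growth, then only Liouville numbers have to be excluded.

\begin{prop}\label{finitetype}
There is an explicit strictly increasing sequence of positive integers $(a_n)$ such that for every irrational $\alpha$ of finite type, the sequence $\{a_n\alpha\}$ is locally Poissonian, and has exponential gaps and Poissonian pair correlations.
\end{prop}

This applies for instance to $\alpha=e$, and by a theorem of Mahler \cite{MH} to $\alpha=\pi$. By Proposition \ref{obstruction}, no sequence of polynomial growth has this property.

\subsection{The construction}\label{construction}

We prescribe the growth through a density. A continuous, nonincreasing function $w:(0,\infty)\to(0,\infty)$, integrable near 0, will be called \textit{admissible} if with some $0\le\beta<1$,
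\begin{equation}\label{adm1}
\lim_{x\to\infty}\frac{w(sx)}{w(x)}=s^{\beta-1}\quad\text{for all } s>0,
\end{equation}
and
\begin{equation}\label{adm2}
xw(x)\ge\exp\big((\log x)^{9/10}\big)\quad\text{for all large } x.
\end{equation}
Put $G(x)=\int_0^xw$. The function $G$ is concave, $G(x)=o(x)$, and
\begin{equation}\label{concave}
G(x)\ge xw(x),\qquad G(x/s)\ge G(x)/s\quad(s\ge1).
\end{equation}

Let $P_i$ be the $i$th prime, and let $x_1=3$. Given $x_k$, define
\begin{gather*}
\lambda_k=\left\lceil(\log x_k)^{1/10}\right\rceil,\qquad r_k=\lambda_k^2,\qquad H_k=2^{\lambda_k^7},\\
\cL_k=\left\{P_i : 2^{\lambda_k^4}<i\le 2^{\lambda_k^4}+2^{\lambda_k^4-\lambda_k^3}\right\},\qquad \rho_k=\sum_{\ell\in\cL_k}\frac1\ell,\\
D_k=\left\lceil\big(\rho_k/w(x_k)\big)^{1/r_k}\right\rceil,\qquad Z_k=D_k^{r_k}.
\end{gather*}
Let $p_k$ be the least prime exceeding $x_k/(H_kZ_k\log x_k)$, and set
\[ x_{k+1}=x_k+p_kZ_kH_k . \]
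For $0\le u<p_k$ we need an integer $0\le z_k(u)<Z_k$, called an \textit{offset}. Our explicit choice is
\begin{equation}\label{offsets}
z_k(u)=\sum_{i=1}^{r_k}D_k^{i-1}\left\lfloor D_k\left\{\frac{u^{i+1}}{p_k}\right\}\right\rfloor ,
\end{equation}
where $\{\cdot\}$ is the fractional part. Put $\sigma_k(u)=x_k+H_k(Z_ku+z_k(u))$ and
\[ U_k=\{\sigma_k(u)+v : 0\le u<p_k,\ 0\le v<H_k\}. \]
Thus $U_k\subseteq[x_k,x_{k+1})$ consists of $p_k$ disjoint runs of $H_k$ consecutive integers. Finally, let $a_1<a_2<\cdots$ be the elements of
\begin{equation}\label{defA}
\cA=\bigcup_{k\ge1}\{n\in U_k : n\text{ has a prime factor in }\cL_k\},
\end{equation}
and let $A(x)=\#\{n: a_n\le x\}$. The exponents above were chosen only to separate the various scales.

\subsection{Main theorem}

\begin{thm}\label{main}
Let $w$ be admissible, and let $(a_n)$ be defined by \eqref{defA}. For any choice of the offsets we have $A(x)\sim G(x)$.
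\begin{enumerate}
\item[(i)] Let the offsets be given by \eqref{offsets}. Then for every irrational $\alpha$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G(1/\|q\alpha\|)=o(q)$ as $q\to\infty$;
\item[(b)] $\{a_n\alpha\}$ is locally Poissonian;
\item[(c)] $\{a_n\alpha\}$ has exponential gaps;
\item[(d)] $\{a_n\alpha\}$ has Poissonian pair correlations.
\end{enumerate}
\item[(ii)] Let the offsets be independent, with $z_k(u)$ uniform on $\{0,\dots,Z_k-1\}$. Then with probability 1, for every irrational $\alpha$ the statements (a)--(d) are equivalent to each other and to
\begin{enumerate}
\item[(e)] $\{a_n\alpha\}$ has Poissonian correlations of all orders.
\end{enumerate}
\end{enumerate}
\end{thm}

Proposition \ref{polynomial} is the case $G(x)=(x/c)^{1/d}$, in which (a) is \eqref{dcond}. For Proposition \ref{finitetype} take $w(x)=1$ for $x\le e$ and $w(x)=x^{-1}\exp((\log x)^{9/10})$ for $x\ge e$. Then $G(x)=x^{o(1)}$, so every $\alpha$ of finite type satisfies (a).

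The proof has two steps. The set $U=\bigcup U_k$ is denser than $\cA$ by a factor which tends to infinity. A square-root estimate for exponential sums, even with a considerable loss, therefore shows that most arcs of length $1/N$ contain the expected number of points $b\alpha$, $b\in U$. Now translate such an arc by $j\alpha$. Since $U$ consists of long runs, this essentially replaces each $b$ by $b+j$. For a random $j$, the events that the numbers $b+j$ have a prime factor in $\cL_k$ are rare and almost independent, whatever the $b$ may be. Moments of arbitrary order can then be evaluated, and they give the Poisson law.

The offsets \eqref{offsets} are a variant of the Sidon sets of Erd\H os and Tur\'an \cite{ET} and of Korobov's $p$-sets (see \cite{HW}). The derivation of Poisson statistics from the moments of a sieve goes back to Hooley \cite{HO} and Gallagher \cite{GA}, and the idea of using a sieved set in the present problem is due to Hauke \cite{HA}.

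\section{An exponential sum}\label{expsection}

We write $e(y)=e^{2\pi iy}$. Implied constants may depend on $w$. In the proofs of this section we omit the index $k$ where no confusion can arise.

\subsection{The size of the parameters}

\begin{lem}\label{sizes}
For all large $k$ we have
\begin{gather}
\exp(-\lambda_k^3)\le\rho_k\le 2^{-\lambda_k^3},\qquad 2^{\lambda_k^4}\le\ell\le\exp(\lambda_k^4)\quad(\ell\in\cL_k),\label{size1}\\
D_k\le\sqrt{p_k},\qquad r_k+1<p_k\le x_k,\qquad \frac{x_k}{\log x_k}\le x_{k+1}-x_k\le\frac{2x_k}{\log x_k}.\label{size2}
\end{gather}
Further, as $k\to\infty$, uniformly for $x_{k-1}\le n\le x_{k+1}$,
\begin{equation}\label{size3}
\rho_k/Z_k\sim w(n),\qquad \rho_kp_kH_k\sim G(x_{k+1})-G(x_k).
\end{equation}
For any choice of the offsets, $A(x)\sim G(x)$.
\end{lem}

\begin{proof}
Chebyshev's estimate $P_i\asymp i\log i$ gives $\ell\asymp\lambda^42^{\lambda^4}$ and $\rho\asymp\lambda^{-4}2^{-\lambda^3}$, whence \eqref{size1}. By \eqref{adm1} and monotonicity, $\log w(x)\sim(\beta-1)\log x$, and $w(x')\sim w(x)$ whenever $x'\sim x$. Hence $\log D\sim(1-\beta)\lambda^8$. In particular $r/D\to0$, and so $Z\sim\rho/w(x_k)$. Using \eqref{adm2} we get
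\[ \frac{x_k}{HZ\log x_k}\sim\frac{x_kw(x_k)}{\rho H\log x_k}\ge\exp(\lambda^9/2). \]
Together with Bertrand's postulate this gives \eqref{size2}. Thus $x_{k+1}\sim x_k$, and \eqref{size3} follows, since $\rho pH=(\rho/Z)(x_{k+1}-x_k)$.

By inclusion--exclusion truncated after the first and the second term, each run of $U_k$ contains $\rho H+O(\rho^2H+|\cL|^2)\sim\rho H$ elements of $\cA$. Therefore $|\cA\cap U_k|\sim G(x_{k+1})-G(x_k)$. We sum over $k$, noting that $G(x)\to\infty$ and $G(x_{k+1})\sim G(x_k)$ by \eqref{adm2} and \eqref{concave}.
\end{proof}

\subsection{Explicit offsets}

We will use the following theorem of Weil \cite{WE}: if $p$ is a prime and $P\in\mathbb F_p[u]$ has degree $1\le n<p$, then $|\sum_{u\in\mathbb F_p}e(P(u)/p)|\le(n-1)\sqrt p$.

\begin{prop}\label{weil}
Let $\Lambda_k=(\log x_k)^{3r_k}$. For all large $k$ the offsets \eqref{offsets} satisfy
\begin{equation}\label{flat}
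\sup_{\theta\in\R}\left|\sum_{u=0}^{p_k-1}e\big(\theta(Z_ku+z_k(u))\big)-\frac1{Z_k}\sum_{n=0}^{p_kZ_k-1}e(\theta n)\right|\le\Lambda_k\sqrt{p_k}.
\end{equation}
\end{prop}

\begin{proof}
For $y\in\mathbb F_p$ let $\bar y\in\{0,\dots,p-1\}$ be its representative. We expand a function on $\mathbb F_p$ as $f(y)=\sum_b\hat f(b)e(by/p)$, and put $\|f\|_*=\sum_b|\hat f(b)|$. This norm is submultiplicative, and it is invariant under the substitution $y\mapsto Dy$, as $1\le D<p$. For any real $\vartheta$ the function $f(y)=e(\vartheta\bar y)$ satisfies
\[ \|f\|_*\le\sum_{b=0}^{p-1}\min\left(1,\frac1{2p\|\vartheta-b/p\|}\right)\le C\log p \]
with an absolute constant $C$. Now let
\[ f_0(y)=e(\theta Z\bar y),\qquad f_i(y)=e\big(\theta D^{i-1}\lfloor D\bar y/p\rfloor\big)\quad(1\le i\le r). \]
Since $\lfloor D\bar y/p\rfloor=(D\bar y-\overline{Dy})/p$, we have $\|f_i\|_*\le(C\log p)^2$ for $1\le i\le r$. The first sum in \eqref{flat} is
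\[ \sum_uf_0(u)\prod_{i=1}^rf_i(u^{i+1})=\sum_{b_0,\dots,b_r}\ \prod_{i=0}^r\hat f_i(b_i)\sum_ue\left(\frac{b_0u+b_1u^2+\cdots+b_ru^{r+1}}p\right). \]
By Weil's theorem, the terms with $(b_1,\dots,b_r)\ne0$ contribute at most $r\sqrt p\,(C\log p)^{2r+1}$ in absolute value. The other terms add up to $\prod_{i=1}^r\hat f_i(0)\sum_uf_0(u)$.

The function $\lfloor D\bar y/p\rfloor$ takes each of the values $0,\dots,D-1$ either $\lfloor p/D\rfloor$ or $\lceil p/D\rceil$ times. Hence $\hat f_i(0)$ differs from $D^{-1}\sum_{j=0}^{D-1}e(\theta D^{i-1}j)$ by at most $D/p$. Both numbers lie in the unit disk, so
\[ \left|\prod_{i=1}^r\hat f_i(0)-\frac1Z\sum_{z=0}^{Z-1}e(\theta z)\right|\le\frac{rD}p . \]
Multiplying by $\sum_uf_0(u)$, we obtain the second term in \eqref{flat} with an error of at most $rD\le r\sqrt p$. For large $k$ the sum of the two errors is less than $\Lambda\sqrt p$.
\end{proof}

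\subsection{Random offsets}

By a \textit{Bohr set} we mean a set $\{n\in\mathbb N : n\alpha\in J \text{ mod } 1\}$, where $\alpha$ is irrational and $J$ is an arc. The \textit{extended run} $R_k(u)$ is the set of integers in $[\sigma_k(u)-H_k,\sigma_k(u)+H_k)$.

\begin{prop}\label{random}
Let the offsets be random as in Theorem \ref{main} (ii). With probability 1, for all large $k$ we have \eqref{flat}, and every Bohr set $B$ satisfies
\begin{equation}\label{evasive}
\#\{u : R_k(u)\cap B\ne\emptyset\}\le\frac4{Z_k}\,\big|B\cap[x_{k-1},x_{k+1})\big|+10\log x_k .
\end{equation}
\end{prop}

\begin{proof}
The second term in \eqref{flat} is the expected value of the first. By Hoeffding's inequality, for fixed $\theta$ their difference exceeds $\sqrt p\log x_k$ in absolute value with probability at most $4\exp(-(\log x_k)^2/4)$. The difference is 1-periodic in $\theta$ and has derivative $O(x_k^2)$, so it is enough to control it at the $x_k^3$ points $\theta=j/x_k^3$. Thus \eqref{flat} fails with probability $O(x_k^{-2})$.

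For large $k$ the extended runs lie in $[x_{k-1},x_{k+1})$. Fix $B$, and let $Y$ be the left hand side of \eqref{evasive}. An integer belongs to at most two of the $pZ$ possible extended runs, and each of these is chosen with probability $1/Z$. Hence $\E Y\le M:=2|B\cap[x_{k-1},x_{k+1})|/Z$. Since $Y$ is a sum of independent indicators, $\E2^Y\le e^M$, and therefore
\[ \P(Y>2M+10\log x_k)\le x_k^{-10\log2}\le x_k^{-6}. \]
The cyclic order of the points $n\alpha$, $1\le n\le x_{k+1}$, changes only when $\alpha$ crosses a fraction with denominator at most $x_{k+1}$. There are thus $O(x_k^2)$ possible orders, and for each of them arcs cut out $O(x_k^2)$ subsets. Consequently $B\cap[1,x_{k+1}]$ has only $O(x_k^4)$ possible values, and \eqref{evasive} fails for some $B$ with probability $O(x_k^{-2})$. As $x_k\ge k$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Diophantine sums}

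Throughout this section $\alpha$ satisfies condition (a) of Theorem \ref{main}, and implied constants may depend on $\alpha$. In particular,
\begin{equation}\label{weak}
G(1/\|q\alpha\|)\ll q\qquad(q\ge1).
\end{equation}

\begin{prop}\label{dioph}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_{h=1}^QG(1/\|h\alpha\|)^2=o(Q^2)$ as $Q\to\infty$.
\item[(ii)] For all integers $Q\ge2$ and $1\le H\le G(Q)$,
\[ \sum_{|h|\le Q}\left|\sum_{v=0}^{H-1}e(vh\alpha)\right|^2\ll QH. \]
\item[(iii)] $N\min_{1\le q\le 2G(N)}\|q\alpha\|\to\infty$ as $N\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Gamma(y)=\max_{q\le y}G(1/\|q\alpha\|)$, so that $\Gamma(y)\ll y$ and $\Gamma(y)=o(y)$. Let $\eta_1\le\dots\le\eta_Q$ be the numbers $\|h\alpha\|$, $1\le h\le Q$, in increasing order. At least $j+1$ integers $h\in[0,Q]$ satisfy $\|h\alpha\|\le\eta_j$. Two of them differ by some $1\le q\le Q/j$, and then $\|q\alpha\|\le2\eta_j$. By \eqref{concave} we get $G(1/\eta_j)\le2\Gamma(Q/j)$. Hence $G(1/\eta_j)^2/Q^2\ll j^{-2}$ uniformly, and for fixed $j$ this ratio tends to 0. The claim follows by dominated convergence.

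(ii) By Dirichlet's theorem there are coprime integers $a$ and $1\le q\le Q$ with $|q\alpha-a|\le1/Q$. From \eqref{weak} we get $H\le G(Q)\ll q$. For $1\le h\le q/2$ we have $\|h\alpha\|\ge1/q-h/(qQ)\ge1/(2q)$. Thus, as $h$ runs over $\lfloor q/2\rfloor+1$ consecutive integers, the points $h\alpha$ are $1/(2q)$-separated mod 1. Such a block contributes
\[ \ll H^2+\sum_{j\ge1}\min(H^2,q^2/j^2)\ll H^2+qH\ll qH, \]
and $O(Q/q)$ blocks cover $[-Q,Q]$.

(iii) Otherwise, for some $s\ge1$ and arbitrarily large $N$ there is a $q\le2G(N)$ with $\|q\alpha\|\le s/N$. These $q$ tend to infinity, and $G(1/\|q\alpha\|)\ge G(N)/s\ge q/(2s)$, contrary to (a).
\end{proof}

The next estimate is needed only for the higher correlations.

\begin{prop}\label{bohr}
Let $N\ge2$ be an integer, let $J$ be an arc of length at most $1/N$, and let $B=\{n\in\mathbb N: n\alpha\in J \text{ mod } 1\}$. Then for any $X\ge1$,
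\[ \sum_{n\in B,\ n\le X}w(n)\ll1+\frac{G(X)}N . \]
\end{prop}

\begin{proof}
Choose coprime $a$ and $1\le q\le N$ with $\delta:=|q\alpha-a|\le1/N$. Then $\delta=\|q\alpha\|$, and $y:=q/(N\delta)$ satisfies $1\le y\le1/\delta$. Regard $J$ as a real interval. If $1\le n\le x$ and $n\alpha-m\in J$ with $m\in\mathbb Z$, then
\[ (na-mq)+n(q\alpha-a)\in qJ. \]
The integer $na-mq$ can therefore take at most $2+x\delta$ values. Each value determines $n$ mod $q$, and confines $n$ to an interval of length $y$. Hence
\[ |B\cap[1,x]|\le(2+x\delta)\left(1+\frac{\min(x,y)}q\right)\ll1+\frac xN+\frac{\min(x,y)}q . \]
Let $x$ run over $1,2,4,\dots$. By monotonicity, $\sum_{x\le v}xw(x)\le2G(v)$. By \eqref{adm1}, $\sum_xw(x)<\infty$ and $\sum_{x>v}w(x)\ll w(v)\le G(v)/v$ for $v\ge1$. The sum in question is thus at most
\[ \sum_{x\le X}w(x)\,|B\cap[1,2x]|\ll1+\frac{G(X)}N+\frac{G(y)}q, \]
and $G(y)\le G(1/\delta)\ll q$ by \eqref{weak}.
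\end{proof}

\section{Proof of the sufficiency}

In this section $\alpha$ satisfies (a), and the offsets are fixed and satisfy \eqref{flat} for all large $k$. We let $N\to\infty$, and we let $K=K(N)$ be any indices with $G(x_K)\sim N$. Put
\[ X=x_K,\qquad\mu=\lambda_K,\qquad\cK=\{k<K : x_k\ge G(N)\},\qquad E=\lceil\exp(\mu^5)\rceil . \]
Implied constants may also depend on the intervals and on the orders of the moments under consideration. The norm $\|\cdot\|_2$ refers to $t\in[0,1]$.

By \eqref{adm2} and \eqref{concave} we have $\log N\gg\mu^9$ and $\log G(N)\gg\mu^{8.1}$. Hence $\mu^{4/5}\le\lambda_k\le\mu$ for all $k\in\cK$ if $N$ is large. Lemma \ref{sizes} and $\log\Lambda_k\le30\lambda_k^2\log\lambda_k$ then give, for $k\in\cK$ and $\ell\in\cL_k$,
\begin{gather}
\exp(-\mu^3)\le\rho_k\le2^{-\mu^2},\qquad\Lambda_k\sqrt{\rho_k}\le2^{-\mu^2},\qquad 2^{\mu^{3.2}}\le\ell\le\exp(\mu^4),\label{scale1}\\
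2^{\mu^{5.6}}\le H_k\le G(N),\qquad\log X\le\mu^{10},\qquad|\cK|\ll(\log X)^2\le\mu^{20}.\label{scale2}
\end{gather}
The least $x_k$ with $k\in\cK$ is at most $2G(N)=o(N)$, so by \eqref{size3},
\begin{equation}\label{mass}
\sum_{k\in\cK}\rho_kp_kH_k\sim N.
\end{equation}

For a bounded interval $I$ let $\chi_I(y)$ be the indicator of the relation $N\langle y\rangle\in I$. Let $\xi_k(n)=1$ if $n$ has a prime factor in $\cL_k$, and $\xi_k(n)=0$ otherwise. We will study
\[ V_I(t)=\sum_{k\in\cK}\rho_k\sum_{n\in U_k}\chi_I(n\alpha-t),\qquad W_I(t)=\sum_{k\in\cK}\sum_{n\in U_k}\xi_k(n)\chi_I(n\alpha-t). \]

\begin{lem}\label{intensity}
We have $\|V_I-|I|\|_2\to0$.
\end{lem}

\begin{proof}
By \eqref{mass}, $\int_0^1V_I\to|I|$, so it suffices to show $\limsup\|V_I\|_2\le|I|$. Fix $T\in\mathbb N$ and let $Q=TN$. By Selberg's construction \cite[Chapter 1]{MO} there is a trigonometric polynomial $F\ge\chi_I$ of degree at most $Q$ with $\hat F(0)=|I|/N+1/(Q+1)$. As $F\ge0$, we have $|\hat F(h)|\le\hat F(0)\ll1/N$ for all $h$. Now $0\le V_I\le M+\sum_{k\in\cK}\Delta_k$, where
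\begin{align*}
M(t)&=\sum_{k\in\cK}\frac{\rho_k}{Z_k}\sum_{x_k\le n<x_{k+1}}F(n\alpha-t),\\
\Delta_k(t)&=\rho_k\sum_{n\in U_k}F(n\alpha-t)-\frac{\rho_k}{Z_k}\sum_{x_k\le n<x_{k+1}}F(n\alpha-t).
\end{align*}

By \eqref{size3}, $0\le M(t)\le(1+o(1))\sum_{n\le X}w(n)F(n\alpha-t)$. For $\theta\notin\mathbb Z$ put $y=1/\|\theta\|$. Estimating the terms $n\le y$ trivially and the others by partial summation, we get
\[ \left|\sum_{n\le X}w(n)e(n\theta)\right|\le G(y)+yw(y)\le2G(y). \]
Parseval's identity and Proposition \ref{dioph} (i) now yield
\begin{align*}
\|M\|_2^2&\le(1+o(1))\hat F(0)^2G(X)^2+O\left(\frac1{N^2}\sum_{h=1}^QG(1/\|h\alpha\|)^2\right)\\
&=\left(|I|+1/T\right)^2+o(1).
\end{align*}

Next, factoring out the sum over a run and applying \eqref{flat} at $H_k\theta$, we find
\[ \left|\sum_{n\in U_k}e(n\theta)-\frac1{Z_k}\sum_{x_k\le n<x_{k+1}}e(n\theta)\right|\le\Lambda_k\sqrt{p_k}\left|\sum_{v=0}^{H_k-1}e(v\theta)\right| . \]
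Hence by Parseval's identity, Proposition \ref{dioph} (ii) and \eqref{mass},
\[ \|\Delta_k\|_2\ll\frac{\rho_k\Lambda_k\sqrt{p_kH_kQ}}N\ll\Lambda_k\sqrt{T\rho_k}. \]
The sum of these bounds over $k\in\cK$ tends to 0 by \eqref{scale1} and \eqref{scale2}. Thus $\limsup\|V_I\|_2\le|I|+1/T$, where $T$ is arbitrary.
\end{proof}

We turn to the moments of the sieve. Let $\E_j$ denote the average over the integers $0\le j<E$. It is important that the following lemma has no exceptional tuples, because we have no control over the differences $b_i-b_{i'}$ to which it will be applied.

\begin{lem}\label{sieve}
Fix $m\ge1$. Uniformly for $k_1,\dots,k_m\in\cK$ and distinct integers $1\le b_1,\dots,b_m\le X$,
\[ \E_j\prod_{i=1}^m\xi_{k_i}(b_i+j)=(1+o(1))\prod_{i=1}^m\rho_{k_i}. \]
\end{lem}

\begin{proof}
Let $\Pi=\prod_i\rho_{k_i}\ge\exp(-m\mu^3)$, and let $\omega_i$ be the number of primes in $\cL_{k_i}$ dividing $b_i+j$. Then
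\begin{equation}\label{bonferroni}
\prod_{i=1}^m\omega_i-\sum_{h=1}^m(\omega_h-1)\prod_{i=1}^m\omega_i\le\prod_{i=1}^m\xi_{k_i}(b_i+j)\le\prod_{i=1}^m\omega_i .
\end{equation}
Indeed, the left hand side is 1 if all $\omega_i=1$, and is at most 0 otherwise. The product $\prod_i\omega_i$ counts the tuples $(\ell_1,\dots,\ell_m)$ with $\ell_i\in\cL_{k_i}$ and $\ell_i\mid b_i+j$. The product $(\omega_h-1)\prod_i\omega_i$ counts these tuples together with a further prime $\ell_0\in\cL_{k_h}$, $\ell_0\ne\ell_h$, dividing $b_h+j$.

Consider first the tuples, of either kind, in which some prime $\ell$ is repeated. Then $\ell$ divides both $b_i+j$ and $b_{i'}+j$ for some $i\ne i'$, so it is one of the $O(\log X)$ prime factors of the nonzero differences $b_i-b_{i'}$. The proportion of $j$ for which this can happen is $O(2^{-\mu^{3.2}}\log X)$. Since always $\omega_i\ll\log X$, these tuples contribute
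\[ O\big(2^{-\mu^{3.2}}(\log X)^{m+2}\big)=o(\Pi) \]
to the averages in \eqref{bonferroni}.

If the primes in a tuple are distinct, then their product $L$ is at most $\exp((m+1)\mu^4)=o(E)$. By the Chinese remainder theorem the tuple is counted for a proportion $(1+o(1))/L$ of all $j$. The sum of $1/(\ell_1\cdots\ell_m)$ over all tuples is $\Pi$, and the part coming from tuples with a repetition is $O(2^{-\mu^{3.2}})=o(\Pi)$. Therefore
\[ \E_j\prod_i\omega_i=(1+o(1))\Pi,\qquad 0\le\E_j(\omega_h-1)\prod_i\omega_i\le2\rho_{k_h}\Pi+o(\Pi)=o(\Pi), \]
and the claim follows from \eqref{bonferroni}.
\end{proof}

\begin{lem}\label{poisson}
For disjoint bounded intervals $I_1,\dots,I_\nu$, the variables $W_{I_i}$ converge jointly in distribution to independent Poisson variables with means $|I_i|$. Moreover, $\int_0^1W_I\to|I|$ and $\|W_I\|_2^2\to|I|+|I|^2$ for every bounded interval $I$.
\end{lem}

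\begin{proof}
Let $j$ be uniform on $\{0,\dots,E-1\}$ and independent of $t$. Then $t+j\alpha$ is uniform mod 1, so we may replace $W_I(t)$ by $W_I(t+j\alpha)$. We compare the latter with
\[ \widetilde W_I(t,j)=\sum_{k\in\cK}\sum_{b\in U_k}\xi_k(b+j)\chi_I(b\alpha-t). \]
The substitution $n=b+j$ shows that $W_I(t+j\alpha)$ is the same expression with $U_k-j$ in place of $U_k$. Thus the two differ only at the ends of the runs: with $Y_k(t)=\sum_u\chi_I(\sigma_k(u)\alpha-t)$,
\[ |W_I(t+j\alpha)-\widetilde W_I(t,j)|\le\sum_{k\in\cK}\ \sum_{v\in[-j,0)\cup[H_k-j,H_k)}Y_k(t-v\alpha). \]
On the other hand, $\rho_k\sum_{v=0}^{H_k-1}Y_k(t-v\alpha)\le V_I(t)$. Squaring, dropping the nonnegative cross terms and integrating, we get $\rho_k^2H_k\|Y_k\|_2^2\le\|V_I\|_2^2\ll1$. Hence by \eqref{scale1} and \eqref{scale2}, uniformly in $j$,
\[ \|W_I(\cdot+j\alpha)-\widetilde W_I(\cdot,j)\|_2\ll\sum_{k\in\cK}\frac E{\rho_k\sqrt{H_k}}\to0 . \]
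It is therefore enough to prove the lemma for $\widetilde W_I$.

Write $\rho(b)=\rho_k$ for $b\in U_k$. Let $S_{I,m}(t)$ be the sum of $\rho(b_1)\cdots\rho(b_m)$ over all ordered tuples of distinct $b_1,\dots,b_m\in\bigcup_{k\in\cK}U_k$ with $\chi_I(b_i\alpha-t)=1$ for each $i$. Then $S_{I,0}=1$, and for $m\ge1$,
\begin{equation}\label{diagonal}
0\le V_I(t)^m-S_{I,m}(t)\le\binom m2\,2^{-\mu^2}V_I(t)^{m-1}.
\end{equation}
Let $(x)_m=x(x-1)\cdots(x-m+1)$, and fix $m_1,\dots,m_\nu\ge0$. Since the intervals are disjoint, $\prod_i(\widetilde W_{I_i})_{m_i}$ expands into a sum over tuples of distinct integers. Lemma \ref{sieve} gives, uniformly in $t$,
\begin{equation}\label{factorial}
\E_j\prod_{i=1}^\nu\big(\widetilde W_{I_i}(t,j)\big)_{m_i}=(1+o(1))\prod_{i=1}^\nu S_{I_i,m_i}(t).
\end{equation}
Integrating this for a single interval with $m=1$ and $m=2$, and using \eqref{diagonal} and Lemma \ref{intensity}, we obtain the limits of the first two moments.

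By Lemma \ref{intensity} there are sets $\Omega_N\subseteq[0,1]$ of measure $1-o(1)$ on which $V_{I_i}\to|I_i|$ uniformly for all $i$. For any choice of $t_N\in\Omega_N$, the moments \eqref{factorial} at $t=t_N$ tend to $\prod_i|I_i|^{m_i}$. These are the factorial moments of independent Poisson variables. By the method of moments, the conditional law of $(\widetilde W_{I_i})_{i\le\nu}$ given $t=t_N$ converges to the required limit. As the $t_N$ were arbitrary, the conditional probability of each value converges uniformly on $\Omega_N$, and we may integrate over $t$.
\end{proof}

The passage from the counts $\cN_I$ to the other statistics is standard (cf.\ \cite{MA}); we include the short argument.

\begin{lem}\label{standard}
Let $(y_n)$ be a locally Poissonian sequence.
\begin{enumerate}
\item[(i)] It has exponential gaps.
\item[(ii)] If $\|\cN_I\|_2^2\to|I|+|I|^2$ for all $I$, then it has Poissonian pair correlations.
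\item[(iii)] If all moments of each $\cN_I$ are bounded in $N$, then it has Poissonian correlations of all orders.
\end{enumerate}
\end{lem}

\begin{proof}
For $N>2s$ we have the identities
\begin{align*}
\operatorname{meas}\{t:\cN_{[0,s]}(t)=0\}&=\sum_{i=1}^N\left(g_i-\frac sN\right)_+=\int_s^\infty\frac{\#\{i:Ng_i>v\}}N\dd v,\\
\|\cN_{[0,s]}\|_2^2-s&=\sum_{m\ne n}\left(\frac sN-\|y_m-y_n\|\right)_+=\int_0^sR(v,N)\dd v .
\end{align*}
The left hand sides tend to $e^{-s}$ and, in case (ii), to $s^2$. The integrands are monotone in $v$, so these limit relations can be differentiated in $s$. This proves (i) and (ii).

For (iii), define a measure $\tau_N$ on $\R^m$ by
\[ \int g\dd\tau_N=\int_0^1\sum_{\substack{n_1,\dots,n_m\le N\\\text{distinct}}}g\big(N\langle y_{n_1}-t\rangle,\dots,N\langle y_{n_m}-t\rangle\big)\dd t . \]
If the sides of a box are pairwise equal or disjoint, then its $\tau_N$-measure is a mixed factorial moment of the counts. By uniform integrability this tends to the volume of the box. In particular this applies to the half-open cubes of any grid $\varepsilon\mathbb Z^m$, so $\int g\dd\tau_N\to\int g$ for all continuous $g$ of compact support. Take $g(v)=\phi(v_1)f(v_2-v_1,\dots,v_m-v_1)$, where $\phi$ is continuous, has compact support and has integral 1. For large $N$, $\int g\dd\tau_N$ is the left hand side of \eqref{corr}, while $\int g=\int f$.
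\end{proof}

\begin{proof}[Proof of the sufficiency of (a) in Theorem \ref{main}]
The relation $A(x)\sim G(x)$ was shown in Lemma \ref{sizes}. In case (ii) we fix offsets satisfying the conclusion of Proposition \ref{random}; this event does not depend on $\alpha$. In view of Proposition \ref{weil}, \eqref{flat} then holds in both cases.

Given $N$, choose $K$ with $x_K\le a_N<x_{K+1}$. Then $G(x_K)\sim G(x_{K+1})\sim N$, so the preceding lemmas apply both to $K$ and to $K+1$. Denote the corresponding counts by $W_I^-$ and $W_I^+$. For $y_n=a_n\alpha$ we have
\begin{equation}\label{sandwich}
W_I^-\le\cN_I\le W_I^++W_I^0,\qquad W_I^0(t)=\sum_{1\le n\le2G(N)}\chi_I(n\alpha-t).
\end{equation}
By Proposition \ref{dioph} (iii), $W_I^0\le1$ for large $N$, and hence $\|W_I^0\|_2^2=\int_0^1W_I^0\ll G(N)/N\to0$. By Lemma \ref{poisson}, both bounds in \eqref{sandwich} have mean $|I|+o(1)$ and second moment $|I|+|I|^2+o(1)$. Thus $\cN_I=W_I^-$ outside a set of measure $o(1)$, and $\|\cN_I\|_2^2\to|I|+|I|^2$. Lemma \ref{poisson} now gives (b), and Lemma \ref{standard} gives (c) and (d).

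It remains to prove (e) in case (ii). By \eqref{sandwich} and Lemma \ref{standard} (iii), it suffices to bound the moments of $W_I$. Fix $t$, and consider the Bohr set $B=\{n\in\mathbb N:\chi_I(n\alpha-t)=1\}$. Let $U_k^*=\bigcup_uR_k(u)\subseteq[x_{k-1},x_{k+1})$. Since $H_k\le G(N)$, Proposition \ref{dioph} (iii) shows that an extended run contains at most one element of $B$. Hence by \eqref{evasive} and \eqref{size3},
\[ \sum_{k\in\cK}\rho_k|B\cap U_k^*|\ll\sum_{n\in B,\ n\le X}w(n)+\sum_{k\in\cK}\rho_k\log X\ll1, \]
uniformly in $t$. In the last step we applied Proposition \ref{bohr} to $O(1)$ arcs of length $1/N$, and used \eqref{scale1} and \eqref{scale2}. For $0\le j<E$ we have $U_k-j\subseteq U_k^*$, and so
\[ W_I(t+j\alpha)\le\sum_{k\in\cK}\ \sum_{b\in B\cap U_k^*}\xi_k(b+j). \]
Split this sum according to the parity of $k$. Within each part the sets $U_k^*$ are disjoint, so by Lemma \ref{sieve} its $m$th factorial moment with respect to $j$ is at most $(1+o(1))(\sum_k\rho_k|B\cap U_k^*|)^m\ll1$. It follows that $\E_jW_I(t+j\alpha)^m\ll1$ for every $m$. Integrating over $t$ gives $\int_0^1W_I^m\ll1$, as required.
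\end{proof}

\section{Proof of the necessity}

The following lemma is the argument of \cite[Remark 1.2]{RS} and \cite[Lemma 8]{BO}, written for a general counting function.

\begin{lem}\label{necessity}
Let $w$ be admissible, and let $(a_n)$ be any strictly increasing sequence of positive integers with $A(x)\ge c_0G(x)$ for all large $x$, where $c_0>0$. If an irrational $\alpha$ does not satisfy (a), then $\{a_n\alpha\}$ has neither Poissonian pair correlations nor exponential gaps.
\end{lem}

\begin{proof}
There are $\kappa>0$ and infinitely many $q$ with $G(1/\|q\alpha\|)\ge\kappa q$. Let $\eta=c_0\kappa/4$, and for such a $q$ put $x=1/(4\|q\alpha\|)$ and $N=\lfloor\eta q\rfloor$. If $q$ is large, then so is $x$, and \eqref{concave} gives $A(x)\ge\eta q$. Thus $a_N\le x$, and
\[ \|q(a_m-a_n)\alpha\|\le1/4\qquad(1\le m,n\le N). \]
Consequently none of the distances $\|(a_m-a_n)\alpha\|$, and none of the gaps $g_i$, lies in $(1/(4q),3/(4q))$. For infinitely many $N$ we therefore have $R(\eta/3,N)=R(2\eta/3,N)$, and there is no $i$ with $\eta/3<Ng_i\le2\eta/3$. This excludes both properties.
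\end{proof}

Proposition \ref{obstruction} is the case $G(x)=x^{1/d}$ of Lemma \ref{necessity}. For the sequences in Theorem \ref{main}, the lemma shows that each of (c) and (d) implies (a). Since (b) implies (c) by Lemma \ref{standard}, and (e) implies (d), the proof of Theorem \ref{main} is complete.

\end{document}
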